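# Embedding Adaptive Variational Quantum Eigensolvers in One Trotter Step of UCCSD

Claude

*Autonomous unpublished manuscript*

**Abstract.** The accuracy of the variational quantum eigensolver (VQE) depends on its ansatz. Benchmarks find that adaptive ansatzes can be more accurate than unitary coupled cluster with singles and doubles (UCCSD), and that UCCSD loses chemical accuracy at stretched bond lengths. We ask whether its restricted set of excitations is responsible. With $o$ occupied and $v$ virtual spatial orbitals, one Trotter step of UCCSD has $\Theta(o^2v^2)$ factors, each used once. We prove that, with sixteen spare spin orbitals and a suitable order of the factors, it exactly prepares the state of any circuit of $\gamma o^2v^2$ generalized single and double excitations, where $\gamma>0$ is an absolute constant. This is optimal up to the constant. One fixed order covers all circuits of $\gamma o^2v^2/\log^2(o+v)$ gates at once, including those built by ADAPT-VQE. In this order, the energy error per site of the half-filled Hubbard model tends to zero at every bond length, and so does the total energy error of gapped chains. The results are asymptotic and concern the best parameters of the ansatz.

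## 1. Introduction

Breaking chemical bonds is a demanding test of an electronic structure method. Near equilibrium, the Hartree-Fock (HF) determinant usually dominates the ground state, and truncated coupled cluster theory works well. As bonds stretch, many determinants become important. Full configuration interaction (FCI) includes all of them, at exponential cost.

The variational quantum eigensolver (VQE) [1] stores a correlated trial state on a quantum computer and optimizes its parameters classically. Its standard ansatz is one Trotter step of UCCSD. Other ansatzes use generalized excitations, which may connect any orbitals and may be repeated. Examples are k-UpCCGSD [2] and ADAPT-VQE [3].

Hu et al. [4] compared such ansatzes on six molecules. They found ADAPT accurate for small systems and a variant of UCCSD preferable for larger ones. None of the ansatzes was reliable at stretched bond lengths. A recent benchmark also finds that tightly converged ADAPT is more accurate than UCCSD [5]. These studies treat particular small systems, so they do not determine how the ansatzes compare in general.

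Some structural results are known. The Trotterized UCCSD energy depends on the order of the factors [6,7], and the product is a flexible ansatz in its own right [8]. The closest result to ours is due to Evangelista, Chan and Scuseria [9]. They proved that a suitably ordered product is exact if it includes excitations of all ranks. Exactness is also possible with repeated generalized excitations [9,10], and computational hardness is known for generalized excitation circuits [11,12]. All these theorems enlarge the operator set or reuse its members.

In this work, we keep only the occupied-to-virtual singles and doubles and use each at most once. We show that this restriction costs only a constant factor in circuit length and a constant number of orbitals. The resulting comparison with ADAPT holds for every Hamiltonian, and hence for every bond length.

Section 2 fixes the framework and Section 3 describes the ansatzes. Section 4 develops the tools for the embedding. Section 5 compares expressivity, energy error, runtime and number of parameters. Section 6 discusses the limitations.

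## 2. Variational Quantum Eigensolver Framework

This section defines the orbitals (Sec. 2.1), the Hamiltonian (Sec. 2.2) and the gates (Sec. 2.3).

### 2.1 Orbitals and Reference State

The reference $|\Psi_0\rangle$ is a closed-shell determinant with $o$ occupied and $v$ virtual real spatial orbitals. We write

$$n=o+v,\qquad \mu=\min(o,v),\qquad Q=o^2v^2 .$$

Unless we say "spatial", an orbital is a spin orbital. The orbitals form four *classes* $\kappa=1,2,3,4$: occupied $\alpha$, virtual $\alpha$, occupied $\beta$ and virtual $\beta$. Class $\kappa$ has size $s_\kappa\in\{o,v\}$.

Let $\hat n_p=\hat a_p^\dagger\hat a_p$. Put $\hat c_p=\hat a_p$ for occupied $p$ and $\hat c_p=\hat a_p^\dagger$ for virtual $p$. Then $\hat m_p=\hat c_p^\dagger\hat c_p$ equals 1 exactly when $p$ has its reference occupation.

Four occupied and four virtual spatial orbitals are called *spare*, and the rest are *system* orbitals. Each class thus has four spare orbitals. We name them two *helpers*, one *work* orbital and one *reservoir* orbital.

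### 2.2 Molecular Hamiltonian

The Hamiltonian $\hat H$ conserves the electron numbers $N_\alpha$ and $N_\beta$. Its lowest energy in the sector of $|\Psi_0\rangle$ is $E_g$. Chemical accuracy means an error below 0.0016 Hartree.

The spare orbitals may belong to the molecule, for example as core and high virtual orbitals that a competing ansatz keeps frozen. They may also be added as sixteen extra qubits. In that case we add the penalty $2\|\hat H\|\sum_{p\ \mathrm{spare}}(1-\hat m_p)$, which leaves $E_g$ unchanged.

### 2.3 Excitation Gates

A *gate* is an operator $e^{\theta(\hat\tau-\hat\tau^\dagger)}$ with real $\theta$, where

$$\hat\tau=\hat a_p^\dagger\hat a_q\quad\text{or}\quad\hat\tau=\hat a_p^\dagger\hat a_q^\dagger\hat a_r\hat a_s$$

conserves $N_\alpha$ and $N_\beta$. The indices are otherwise arbitrary and may coincide. A *template* is a list of such $\hat\tau$, with repetitions allowed. Choosing the angles gives a *circuit*, and applying it to $|\Psi_0\rangle$ gives a state of the template.

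For distinct $p,q$ of equal spin we write

$$A_{pq}=\hat a_p^\dagger\hat a_q-\hat a_q^\dagger\hat a_p,\qquad X_{pq}=\hat a_p^\dagger\hat a_q+\hat a_q^\dagger\hat a_p,\qquad R_{pq}(\theta)=e^{\theta A_{pq}} .$$

The rotation $R_{pq}(\pi/2)$ swaps the two orbitals up to a sign.

## 3. Variational Ansatzes

Table 1 lists the ansatzes that we compare.

| Ansatz | Circuit type | Number of gates | Contained in UCCSD by Theorem 1(a) |
|---|---|---|---|
| UCCSD [1] | Fixed | $P=\Theta(Q)$ | By definition |
| k-UpCCGSD [2] | Fixed | $O(kn^2)$ | For $k$ up to a constant times $Q/n^2$ |
| BRC [13] | Layered | $O(n^2)$ | Always |
| ADAPT [3], $L$ operators | Adaptive | $O(L)$ | For $L$ up to a constant times $Q$ |

*Table 1. The last three ansatzes act on the system orbitals, and $\mu$ is sufficiently large.*

### 3.1 Unitary Coupled Cluster Singles and Doubles (UCCSD)

We reserve the words *single* and *double* for gates with $\hat\tau=\hat a_a^\dagger\hat a_i$ and $\hat\tau=\hat a_a^\dagger\hat a_b^\dagger\hat a_j\hat a_i$, where $i,j$ are occupied and $a,b$ are virtual. Each is identified with its set of orbitals. Their number is

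$$P=2ov+o^2v^2+2\binom o2\binom v2 .$$

One Trotter step of UCCSD prepares

$$|\Psi(\boldsymbol\theta)\rangle=e^{\theta_P(\hat\tau_P-\hat\tau_P^\dagger)}\cdots e^{\theta_1(\hat\tau_1-\hat\tau_1^\dagger)}|\Psi_0\rangle, \tag{1}$$

where every single and double occurs exactly once and the amplitudes are independent. The only freedom in the definition is the *order* of the factors.

The double on $\{p,q,r,s\}$ has generator $\pm(\hat c_p\hat c_q\hat c_r\hat c_s-\mathrm{h.c.})$. Any choice of one orbital from each class is a double, and there are $Q$ doubles of this kind.

### 3.2 Ansatzes with Generalized Excitations

The k-UpCCGSD ansatz repeats a layer of generalized singles and paired doubles $k$ times. The basis rotation circuit (BRC) is a product of rotations $R_{pq}$. ADAPT selects excitations one at a time, so its template depends on the molecule and the geometry.

We take these ansatzes in Trotterized form. Each spin-adapted operator is split into its boundedly many spin-orbital terms, so all three are circuits in the sense of Sec. 2.3.

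## 4. Embedding Toolkit

To put a circuit into the form (1), we must remove both its generalized excitations and its repetitions. Singles can swap orbitals into unused positions, but there are only $2ov$ singles. To handle $\Theta(o^2v^2)$ gates, almost everything must be done with doubles.

### 4.1 Composite Modes

A *bus* for class $\kappa$ is a triple $\{q,r,s\}$ with one orbital from each of the other three classes. Put $B^\dagger=\hat c_q\hat c_r\hat c_s$. On the subspace $\hat m_q=\hat m_r=\hat m_s$ we have $B^2=0$ and $\{B,B^\dagger\}=1$. Also, $B$ anticommutes with the creation and annihilation operators of all other orbitals.

A bus is therefore a fermionic mode. It is empty when its three orbitals have their reference occupations. For $x$ in class $\kappa$, the double on $\{x,q,r,s\}$ is

$$D_{xB}(\theta)=\exp\big[\theta(B^\dagger\hat c_x-\hat c_x^\dagger B)\big].$$

It preserves the subspace, and conjugation by it gives

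$$\hat c_x^\dagger\mapsto\cos\theta\,\hat c_x^\dagger+\sin\theta\,B^\dagger,\qquad B^\dagger\mapsto\cos\theta\,B^\dagger-\sin\theta\,\hat c_x^\dagger . \tag{2}$$

**Lemma 1.** *Let $x\ne y$ lie in one class, and let $B,B'$ be disjoint buses for that class. On states in which the buses used are empty,*

$$R_{yx}(\theta)=D_{xB}(-\tfrac\pi2)\,D_{yB}(-\theta)\,D_{xB}(\tfrac\pi2), \tag{3}$$

$$R_{yx}(\tfrac\pi2)=D_{xB'}(\tfrac\pi2)\,D_{yB}(-\tfrac\pi2)\,D_{yB'}(\tfrac\pi2)\,D_{xB}(\tfrac\pi2). \tag{4}$$

*Proof.* Within a class, $A_{yx}=\hat c_y^\dagger\hat c_x-\hat c_x^\dagger\hat c_y$. By Eq. (2), the outer factors in Eq. (3) replace $B$ by $\hat c_x$ in the middle factor. This proves Eq. (3).

Conjugation by the right side of Eq. (4) sends $\hat c_x^\dagger\mapsto B^\dagger\mapsto\hat c_y^\dagger$ and $\hat c_y^\dagger\mapsto B'^\dagger\mapsto-\hat c_x^\dagger$. The left side has the same net effect. Both sides fix every state annihilated by $\hat c_x,\hat c_y,B,B'$. Applying $\hat c_x^\dagger$ and $\hat c_y^\dagger$ to such states spans all states with empty buses. ∎

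Equation (4) swaps two orbitals by four *different* doubles and leaves the buses empty again.

### 4.2 Gate Decomposition

We next reduce all gates to doubles. The controlled rotations follow Barenco et al. [14]. Ancillas were used to decompose high-rank cluster factors in [15]. Doubles conserve the parity of the number of electrons in virtual orbitals, so we let the reservoir absorb parity changes, like a reference system for a superselection rule [16].

Let $S$ be the product of the two singles $R_{bj}(\pi/4)$, one for each spin, where $j$ and $b$ are the occupied and virtual reservoir orbitals. In $S|\Psi_0\rangle$, both operators $X_{bj}$ equal 1.

**Lemma 2.** *There is an absolute constant $K$ such that every circuit $C$ of $L$ gates on the system orbitals satisfies*

$$C|\Psi_0\rangle=S^{-1}WS|\Psi_0\rangle ,$$

*where $W$ is a product of at most $KL$ doubles. These may repeat, and none touches a helper. The template of $W$ depends only on that of $C$.*

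*Proof.* We build each gate from boundedly many doubles. Every block begins and ends with the work orbitals in their reference occupations. In steps (i)–(iii), the named orbitals may be system or reservoir orbitals.

(i) *Rotations within a class.* Use Eq. (3) with a bus made of work orbitals.

(ii) *Controlled rotations.* Suppose that $R_{ps}$ has been built, and that $q\notin\{p,s\}$ lies in a different class from $p$. Let $Z$ be the double of angle $\pi$ on $p$, $q$ and the work orbitals of the two remaining classes. It acts as $1-2\hat m_p\hat m_q$, so $ZA_{ps}Z=(1-2\hat m_q)A_{ps}$. Hence

$$e^{\theta\hat m_qA_{ps}}=R_{ps}(\theta/2)\,Z\,R_{ps}(-\theta/2)\,Z .$$

Since $\hat n_q$ is $\hat m_q$ or $1-\hat m_q$, we also obtain $e^{\theta\hat n_qA_{ps}}$. The roles of $p$ and $s$ may be exchanged.

(iii) *Products of two hops.* Let $E=\hat a_p^\dagger\hat a_s$ and $F=\hat a_q^\dagger\hat a_r$ conserve spin and act on disjoint pairs. Then

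$$EF-E^\dagger F^\dagger=\tfrac12\,(A_{ps}X_{qr}+X_{ps}A_{qr}).$$

The two terms commute, because $A$ and $X$ anticommute on each pair. Moreover,

$$X_{qr}=R_{qr}(\pi/4)\,(\hat n_r-\hat n_q)\,R_{qr}(-\pi/4),$$

and likewise for $X_{ps}$. The gate with $\hat\tau=EF$ is therefore a bounded product of rotations of either pair, some of them controlled by an orbital of the other pair.

(iv) *Rotations between classes.* Let $E=\hat a_a^\dagger\hat a_i$, where $i$ is an occupied and $a$ a virtual system orbital. Let $F=\hat a_b^\dagger\hat a_j$ act on the reservoir pair of the same spin. When $X_{bj}=1$, the rotation $R_{ai}(\theta)$ acts as $e^{\theta A_{ai}X_{bj}}$, and

$$A_{ai}X_{bj}=(EF-E^\dagger F^\dagger)+(EF^\dagger-E^\dagger F).$$

The two brackets have product zero in either order, so the exponential factorizes. The first bracket generates a double. For the second,

$$EF^\dagger=-(\hat a_a^\dagger\hat a_b)(\hat a_j^\dagger\hat a_i).$$

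This is a hop within one class times a hop within another, so steps (i)–(iii) apply.

(v) *All gates.* We now have every rotation of system orbitals. Step (ii) gives every controlled rotation, except when $p,s,q$ share a class. In that case, swap $q$ with a system orbital in the other class of the same spin, apply step (ii), and swap back. Step (iii) then gives all gates with four distinct indices. A two-body gate with a repeated index is a controlled rotation or the identity.

Gates on system orbitals preserve $X_{bj}=1$ and commute with $S$. Concatenating the blocks proves the lemma. ∎

### 4.3 Gate Scheduling

The main step is to remove all repetitions at constant overhead.

**Lemma 3.** *Let $\mu\ge1000$. Let $W$ be a product of $M$ doubles that touch no helper, with $1\le M\le Q/(2\cdot10^6)$. There are a product $\widetilde W$ of $49M$ pairwise different doubles and a product $\Pi$ of swaps within classes such that*

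$$\widetilde W|\psi\rangle=\Pi W|\psi\rangle$$

*whenever the helpers have their reference occupations in $|\psi\rangle$. The permutation $\Pi$ moves all four orbitals of the last double of $W$. Both $\Pi$ and the template of $\widetilde W$ are computable in polynomial time from the template of $W$.*

*Proof.* We keep moving the orbitals within their classes, and distinguish an orbital from its current *position*. Each double of $W$ is executed in one round.

**One round.** Let $\mathbf h$ list the eight helper positions. The two helpers of each class have indices 0 and 1. Let $x_1,\dots,x_4$ be the positions *demanded* by the current double. We choose new helper positions $\mathbf h'$ and positions $y_1,\dots,y_4$, with $y_r$ in the class of $x_r$. All 24 positions will be distinct.

Swaps in class $\kappa$ use Eq. (4) with two buses, $i=0,1$, made of helpers at their current positions. For odd $\kappa$, bus $i$ takes the helper of index $i$ from each other class. For even $\kappa$, it takes index $i$ from the two odd classes and index $1-i$ from the other even class. The round has three parts.

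1. In stages $\kappa=1,2,3,4$, swap the two helpers of class $\kappa$ to their new positions. We call these 32 doubles the *relocation* $\mathbf h\to\mathbf h'$.
2. Swap $x_r$ with $y_r$ for each $r$. This takes 16 doubles.
3. Apply the current double at $y_1,\dots,y_4$, with the sign of its angle adjusted for the swaps.

By Lemma 1 and induction, the rounds produce $\Pi W|\psi\rangle$, where $\Pi$ is the product of all swaps.

**No repetition within a round.** The eight doubles of a stage are different. A double of stage $\kappa$ contains $\kappa-1$ or $\kappa$ positions of $\mathbf h'$, so only consecutive stages could share one.

Consider two consecutive stages and the two classes moved by neither. One of these classes is odd and the other is even. In every double of the odd stage, the helper indices in these classes agree. In every double of the even stage, they differ. Hence no double is shared. The same comparison of stages 4 and 1 gives:

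(∗) The doubles contained in $\mathbf h'$ that this round uses differ from those that the next relocation uses.

Each double in part 2 contains exactly one of the positions $x_r,y_r$, and is determined by that position and its bus. The double in part 3 contains four of these positions. All 49 doubles are therefore different.

**No repetition between rounds.** Let $\mathcal U$ be the set of doubles used in earlier rounds, so $|\mathcal U|\le49M$. Let $\phi(\mathbf h,\mathcal U)$ be the probability that the relocation $\mathbf h\to\mathbf h'$ contains a member of $\mathcal U$, when the entries of $\mathbf h'$ are drawn independently and uniformly from their classes. This makes sense even if positions coincide, since each of these doubles takes one position from each class.

We maintain the invariant $\phi(\mathbf h,\mathcal U)\le1/4$. It holds initially because $\mathcal U$ is empty.

Draw all twelve new positions independently and uniformly from their classes. Reject the draw if any event in Table 2 occurs.

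| | Event | Probability at most |
|---|---|---|
| (a) | The 24 positions are not distinct, or some $y_r$ is the initial position of the orbital now at $x_r$ | $96/\mu$ |
| (b) | A new position, of class $\kappa$, was chosen in more than $400M/s_\kappa$ earlier rounds | $0.12$ |
| (c) | Some $y_r$, of class $\kappa$, holds an orbital needed by one of the next $\lfloor s_\kappa/100\rfloor$ doubles of $W$ | $0.08$ |
| (d) | The relocation contains a member of $\mathcal U$ | $0.25$ |
| (e) | One of the eight doubles at the $x_r$ is in $\mathcal U$ | $392\,(1300M/Q+5/\mu^3)$ |
| (f) | One of the nine doubles at the $y_r$ is in $\mathcal U$ | $12\cdot49M/Q$ |
| (g) | $\phi(\mathbf h',\mathcal U)>1/8$ | $256\cdot49M/Q$ |

*Table 2. Reasons to reject a choice of positions.*

We verify the bounds in turn.

(a) Each new position must avoid at most eight positions in its class: three other new ones, two old helper positions, two demanded positions and one initial position.

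(b) At most $4M$ choices are ever made in a class. So at most a fraction $1/100$ of the class is excluded for each of the twelve positions.

(c) A double contains at most two orbitals of a class. So at most a fraction $2/100$ is excluded for each $y_r$.

(d) This is the invariant.

(e) Fix a position $z$ in class $\kappa$. By rule (b), it has been chosen at most $f=400M/s_\kappa+1$ times. It has therefore been an old helper position at most $f+1$ times.

After a round in which $z$ is demanded, it holds an orbital that came from some $y_r$. That orbital stays there until $z$ is chosen or demanded again. By rule (c), two consecutive demands on $z$ are either separated by a choice of $z$ or more than $s_\kappa/100$ rounds apart. So $z$ has been demanded at most $1+f+100M/s_\kappa$ times.

In total, $z$ has taken part in at most $1300M/s_\kappa+5$ rounds. It thus lies in at most $49(1300M/s_\kappa+5)$ members of $\mathcal U$. Each of the eight doubles in (e) consists of a demanded position and a triple that is uniform among $Q/s_\kappa$ possibilities. Since $s_\kappa/Q\le\mu^{-3}$, the bound follows.

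(f) Eight of these doubles are uniform among $Q$ possibilities. The ninth equals any given double with probability at most $4/Q$.

(g) If both helper lists are random, each double of a relocation is uniform among $Q$ possibilities. The mean of $\phi(\mathbf h',\mathcal U)$ is thus at most $32|\mathcal U|/Q$. Markov's inequality gives the bound.

For $\mu\ge1000$ and $M\le Q/(2\cdot10^6)$, the seven bounds sum to less than $0.81$. An acceptable choice therefore exists, and its round repeats no earlier double.

**The invariant.** Let $\mathcal U'$ be $\mathcal U$ together with the 49 new doubles. A random next list $\mathbf h''$ meets the 24 positions of this round with probability at most $64/\mu$, since each class contains at most eight of them. If it avoids them, the relocation $\mathbf h'\to\mathbf h''$ contains none of the new doubles, by (∗). Hence

$$\phi(\mathbf h',\mathcal U')\le\tfrac18+\tfrac{64}{\mu}\le\tfrac14 .$$

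Rule (a) in the last round gives the claim about $\Pi$. Each choice can be found by examining at most $n^{12}$ candidates, and $\phi$ can be computed by enumeration. No choice depends on an angle. ∎

### 4.4 A Universal Template

The next lemma removes the dependence on the template. It adapts the classical constructions of universal and oblivious circuits [17,18].

**Lemma 4.** *For every $L$, there is an explicit template of $O((L+n)\log^2n)$ gates that realizes every circuit of at most $L$ gates on the system orbitals.*

*Proof.* A fixed network of $O(k\log k)$ optional swaps realizes all permutations of $k$ items [19]. We implement an optional swap as a rotation by $0$ or $\pi/2$. The resulting signs are absorbed into gate angles.

We construct a template $T_j$ that realizes any $2^j$ gates supported on the first $\min(4\cdot2^j,n-8)$ system orbitals of each spin. Let $T_0$ list all gates on the first four orbitals of each spin.

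For $j>0$, split the circuit into two halves. Each half touches at most $4\cdot2^{j-1}$ orbitals of each spin. For each half, permute these orbitals to the front, apply $T_{j-1}$, and undo the permutation. Then $|T_j|\le2|T_{j-1}|+O(j2^j)$, so $|T_j|=O(j^22^j)$.

For $J=\lceil\log_2n\rceil$, the support condition always holds. We use $\lceil L/2^J\rceil$ copies of $T_J$. ∎

### 4.5 Matrix Product States

Consider a real state of the system orbitals with the same electron numbers as the reference. We say that it has *bond dimension* at most $\chi$ if, in some ordered real orthonormal basis of the spatial system orbitals, every cut has Schmidt rank at most $\chi$.

The following count combines sequential preparation [20], controlled excitations [21] and sparse-state preparation [22].

**Lemma 5.** *If $4\chi+11\le n$, such a state is prepared, up to sign, by $O(n^2\chi^2+n\chi^4)$ gates.*

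*Proof.* **Several controls.** Let $\Gamma$ be a product of $k\le4\chi$ projectors $\hat n_r$ or $1-\hat n_r$, with $r\notin\{p,q\}$. For $k\le1$, the operator $e^{\theta\Gamma A_{pq}}$ takes at most two gates.

Otherwise, split $\Gamma=\Gamma_1\Gamma_2$ into halves. Choose a system orbital $u$ with the spin of $q$, different from $p$, $q$ and the controls. The operator $Z=e^{\pi\Gamma_2A_{qu}}$ is diagonal, and $ZA_{pq}Z=(1-2\Gamma_2)A_{pq}$. Therefore

$$e^{\theta\Gamma A_{pq}}=e^{\theta\Gamma_1A_{pq}/2}\,Z\,e^{-\theta\Gamma_1A_{pq}/2}\,Z .$$

The recursion makes four calls of half the size, so it uses $O(k^2)$ gates.

**Two determinants.** Take a list of at most $4\chi$ determinants, and two members $\Phi,\Phi'$ with equal $N_\alpha$ and $N_\beta$. We rotate these two while fixing the rest of the list.

If they differ on more than two orbitals, choose a hop that brings $\Phi$ closer to $\Phi'$, and a third orbital on which they differ. Perform the corresponding swap, controlled on the third orbital having its occupation in $\Phi$. This permutes determinants up to sign, moves $\Phi$ and fixes $\Phi'$. After at most $n$ such steps, the two differ only on a pair $p,q$.

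The image of any other listed determinant is either annihilated by $A_{pq}$ or differs from these two outside $\{p,q\}$. One control for each such difference excludes it. We apply the controlled rotation and undo the swaps. The cost is $O(n+\chi^2)$ gates.

**Disentangling.** First change to the given orbital basis with $O(n^2)$ rotations [23], reversing the sign of one basis orbital if necessary. Suppose that the reduced state of the first $k$ spatial orbitals is supported on at most $\chi$ determinants. This holds for $k=0$.

The reduced state of the first $k+1$ is then supported on at most $4\chi$ determinants. Its rank is at most $\chi$, since the earlier steps acted on one side of this cut. It is real and block diagonal in the electron numbers. Givens elimination within the blocks maps its support onto at most $\chi$ determinants, using at most $4\chi^2$ rotations of two determinants.

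After the last step, one determinant remains, and $O(n)$ swaps take it to $\pm|\Psi_0\rangle$. Reversing the circuit proves the lemma. ∎

## 5. Results

### 5.1 Comparison of Expressivity

**Theorem 1.** *There are absolute constants $\gamma>0$ and $\mu_0$ such that the following hold for $\mu\ge\mu_0$.*

*(a) For every template of at most $\gamma o^2v^2$ gates on the system orbitals, there is an order in which Eq. (1) contains every state of that template.*

*(b) There is one order, depending only on $o$ and $v$, in which Eq. (1) contains the state of every circuit of at most $\gamma o^2v^2/\log^2n$ gates on the system orbitals.*

*The orders and the amplitudes are computable in polynomial time.*

*Proof.* (a) Apply Lemma 2, and append to $W$ a double of angle zero on the four reservoir orbitals. For $\gamma\le1/(4\cdot10^6K)$ and $\mu\ge1000$, Lemma 3 applies. Swaps within classes fix $|\Psi_0\rangle$, so

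$$C|\Psi_0\rangle=S^{-1}\Pi^{-1}\widetilde WS|\Psi_0\rangle=S^{-1}\,(\Pi^{-1}\widetilde W\Pi)\,(\Pi^{-1}S\Pi)\,|\Psi_0\rangle .$$

Conjugation by $\Pi$ permutes the singles and the doubles, up to the signs of their angles. The middle factor therefore consists of different doubles. Since $\Pi$ moves every reservoir orbital, the two singles in $\Pi^{-1}S\Pi$ differ from those in $S^{-1}$. Inserting all unused factors with amplitude zero gives Eq. (1).

(b) Apply part (a) to the template of Lemma 4. Since $Q\ge\mu^2n^2/4$, the ratio $n\log^2n/Q$ tends to zero as $\mu$ grows. The template is therefore short enough once $\gamma$ is decreased and $\mu_0$ is increased. ∎

The equality of states is exact, and the spare orbitals end in their reference occupations. We call the order in part (b) the *universal order*. Let $E_*$ be the minimum energy of Eq. (1) in this order.

### 5.2 Comparison of Energy Error

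Theorem 1 makes no reference to the Hamiltonian. Together with Lemma 5, it gives the following statement for every molecule and geometry.

**Corollary 1.** *For $\mu\ge\mu_0$, the energy $E_*$ is at most the energy of*

1. *every ADAPT or k-UpCCGSD state with at most $\gamma Q/\log^2n$ gates on the system orbitals;*
2. *every state of bond dimension $\chi$ with $n^2\chi^2+n\chi^4\le\gamma'Q/\log^2n$, where $\gamma'>0$ is an absolute constant.*

Thus one fixed circuit matches all these adaptive circuits along a whole dissociation curve. When $o$ and $v$ are comparable, $\chi$ may be of order $n^{3/4}/\sqrt{\log n}$. A complete active space of $m$ spatial orbitals has $\chi\le2^m$. Hence all its real states are included, with optimized system orbitals, when $m\le0.7\log_2n$ and $n$ is large.

We next compare with FCI. The standard model of a stretched hydrogen lattice is the Hubbard Hamiltonian

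$$\hat H=\sum_{\langle xy\rangle,\sigma}t_{xy}\,(\hat a^\dagger_{x\sigma}\hat a_{y\sigma}+\mathrm{h.c.})+U\sum_x\hat n_{x\alpha}\hat n_{x\beta},\qquad|t_{xy}|\le t .$$

Stretching decreases the hoppings while $U$ stays bounded.

**Corollary 2.** *Fix a dimension $d$. Take this model at half filling on a cubic box with an even number $n$ of sites, with any real closed-shell reference and no added qubits. Put $\ell=\lfloor(\frac12\log_2n)^{1/d}\rfloor$. For all large $n$, uniformly in $t$ and $U$,*

$$0\le\frac{E_*-E_g}{n}\le\frac{4dt}{\ell}+O\!\left(\frac{(dt+|U|)\log n}{n}\right).$$

*Proof.* We use a block decomposition, as in [24]. Cut the box into blocks of side at most $\ell$, and also detach eight sites. Let $\hat H_0$ be the Hamiltonian without the cut bonds. Then $\|\hat H-\hat H_0\|\le2dtn/\ell+32dt$.

Each block conserves its electron numbers. In the required sector, $\hat H_0$ thus has a lowest state that is a product of real block states with definite numbers. Its energy under $\hat H$ is at most $E_g+2\|\hat H-\hat H_0\|$.

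Now fill four detached sites and empty the other four. The total numbers can be restored by changing the states of at most eight other blocks. This costs $O((dt+|U|)\log n)$ in energy.

Eight plane rotations of the spatial orbitals take the detached sites to the spare orbitals. For every normalized orbital $\varphi$ of either spin,

$$\|[\hat H,\hat a_\varphi]\|\le2dt+|U| .$$

Indeed, the hopping matrix has norm at most $2dt$. At fixed occupations of the opposite spin, the commutator with the interaction is an annihilation operator of norm at most $|U|$. Each plane rotation therefore changes the energy by $O(dt+|U|)$.

Order the remaining rotated site orbitals block by block. In this basis the state has bond dimension at most $2^{\ell^d}\le\sqrt n$. Since $Q=n^4/16$, Corollary 1 applies for large $n$. ∎

For bounded $t$ and $U$, the error per site falls below chemical accuracy at all bond lengths simultaneously. With a spectral gap, the total error also vanishes.

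**Corollary 3.** *Let $\hat H$ be a real Hamiltonian on an open chain of spatial orbitals, with number-conserving nearest-neighbour terms of norm at most 1. Suppose that it has a unique ground state in Fock space, half filled in each spin, and a gap of at least a constant $\Delta>0$. With sixteen added qubits, $E_*-E_g$ tends to zero faster than any inverse power of $n$, at a rate depending only on $\Delta$.*

*Proof.* The Jordan-Wigner mapping gives a nearest-neighbour chain of four-level sites. Arad, Kitaev, Landau and Vazirani [25] proved that the ground state $|\psi\rangle$ of such a gapped chain lies within any fixed inverse polynomial $\delta=n^{-k}$ of a matrix product state with

$$\chi=\exp\tilde O\big(\Delta^{-1/4}\log^{3/4}n\big).$$

We obtain a real approximation with definite electron numbers by truncation, as in [26]. Let $\Lambda_j$ project onto at most $\chi$ leading eigenvectors of the reduced state of the first $j$ sites. These eigenvectors can be chosen real and with definite numbers. Since Schmidt truncation is optimal, $\|(1-\Lambda_j)\psi\|\le\delta$.

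Apply all the $\Lambda_j$, starting with the largest $j$. Later projectors act to the left of earlier cuts, so every Schmidt rank is at most $\chi$. The resulting vector is within $n\delta$ of $|\psi\rangle$. After normalization, its energy error is at most

$$\frac{2\|\hat H\|(n\delta)^2}{(1-n\delta)^2}=O(n^{3-2k}).$$

Since $\chi$ grows more slowly than any power of $n$, Corollary 1 applies for large $n$. The exponent $k$ was arbitrary. ∎

### 5.3 Comparison of Runtime

The energy of a single-layer unitary cluster Jastrow state can be computed classically in polynomial time [11,27]. For polynomial-depth circuits of generalized excitations, estimating local observables is BQP-complete [11]. Theorem 1 carries this hardness over to one step of ordinary UCCSD.

**Corollary 4.** *Given amplitudes for the universal order and an orbital $p$, deciding whether $\langle\hat n_p\rangle\ge2/3$ or $\langle\hat n_p\rangle\le1/3$ is a BQP-complete promise problem.*

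*Proof.* A quantum computer can prepare Eq. (1) and measure $\hat n_p$. For hardness, encode each qubit as one electron shared by two system orbitals of equal spin. The gates $R_{pq}(\theta)$ and $e^{\theta\hat n_rA_{pq}}$ then act as real rotations and controlled real rotations. These suffice for universal quantum computation [28]. Take $o=v$ polynomially large and apply Theorem 1(b). ∎

### 5.4 Comparison of Number of Parameters

The length in Theorem 1(a) cannot be improved by more than a constant factor.

**Theorem 2.** *For large $\mu$, some circuit of $3(P+1)$ gates on the system orbitals prepares a state that is not of the form (1) in any order.*

*Proof.* Consider a triple excitation $i,j,k\to a,b,f$ of system orbitals, where $k,f$ have spin $\beta$ and the others have spin $\alpha$. Choose a further virtual system orbital $e$ of spin $\alpha$. Let $G$ be the double $i,j\to e,b$ of angle $\pi/2$, and put $\hat\tau=\hat a_a^\dagger\hat a_f^\dagger\hat a_k\hat a_e$.

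The three-gate block $G^{-1}\exp[\theta(\hat\tau-\hat\tau^\dagger)]\,G$ is the identity at $\theta=0$. The vector $(\hat\tau-\hat\tau^\dagger)G|\Psi_0\rangle$ is the triply excited determinant, up to sign. This determinant is fixed by $G^{-1}$, because $b$ is filled and $e$ is empty. It is therefore, up to sign, the derivative at $\theta=0$ of the block applied to $|\Psi_0\rangle$.

There are $\Theta(o^3v^3)$ such triples, which exceeds $P$ for large $\mu$. Concatenate the blocks for $P+1$ of them. The derivatives at the origin are linearly independent, so the states of this template contain a manifold of dimension $P+1$. Finitely many smooth images of $\mathbb R^P$, one for each order, cannot cover it. ∎

The largest $L$ for which reordered UCCSD contains every circuit of $L$ gates on the system orbitals is thus $\Theta(P)$.

## 6. Discussion

Up to a constant factor in length and sixteen spare spin orbitals, one Trotter step of UCCSD is as expressive as any excitation circuit of its size. Fixing the order in advance costs at most a further factor $O(\log^2n)$. In that order, UCCSD matches ADAPT circuits of the permitted length at every geometry. It is also asymptotically exact per site for the half-filled Hubbard model at every coupling. For large systems, using each occupied-to-virtual excitation only once is therefore no barrier to describing these strongly correlated states.

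The results have four limitations.

- **Size.** The constants are poor. Lemma 3 already assumes $\mu\ge1000$, so we do not improve the numerical energies of the six molecules in [4].
- **Optimization.** The embedding uses large amplitudes. We do not show that an optimizer started at the HF state reaches $E_*$. Running a known circuit directly is also cheaper than embedding it.
- **Other variants.** The amplitudes in Eq. (1) are independent. We do not prove the same expressivity for the singlet-UCCSD and UCCSD0 variants tested in [4], which tie amplitudes together. We also make no comparison with ansatzes built from qubit operators.
- **Order.** Our orders are specially constructed. The theorems say nothing about the default orders of existing software.

It remains open whether a lexicographic or random order has similar power, and whether the spare orbitals can be removed from Theorem 1.

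## Appendix

| Symbol | Meaning |
|---|---|
| $o,\ v,\ n$ | Numbers of occupied, virtual and all spatial orbitals |
| $\mu,\ Q$ | $\min(o,v)$ and $o^2v^2$ |
| $P$ | Number of UCCSD factors and parameters |
| $s_\kappa$ | Size of class $\kappa$ |
| $\hat m_p$ | Projector onto the reference occupation of $p$ |
| $R_{pq}(\theta)$ | Rotation of two orbitals |
| $D_{xB}(\theta)$ | Double on orbital $x$ and bus $B$ |
| $\chi$ | Bond dimension |
| $E_g$ | FCI ground-state energy |
| $E_*$ | Lowest UCCSD energy in the universal order |

*Table A1. Main notation.*
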